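# All-Order Sum Rules for Trimaximal Mixing in the $A_4\times SU(5)$ SUSY GUT of Flavour

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solar angle measured by JUNO excludes uncorrected trimaximal mixing, so tests of trimaximal models now depend on controlling their corrections. The sum rule bounds of the $A_4\times SU(5)$ model of Cooper, King and Luhn include charged lepton mixing to first order, and omit renormalisation group (RG) and canonical normalisation (CN) effects. We include all three to all orders. For RG and CN corrections of arbitrary flavour structure and given size, we find in closed form the largest angle through which a neutrino mass eigenvector can turn, and show that it is attained. This gives sum rule bounds valid for all Majorana phases. For third family corrections we obtain an exact sum rule and an inequality which together are necessary and sufficient. For inverted ordering, supersymmetric tau Yukawa running implies $|U_{\tau2}|^2\le1/3$ for any $\tan\beta$ and any neutrino mass scale.

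## 1 Introduction

JUNO has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ [1]. Trimaximal (TM) mixing, in which the entries of the second column of the lepton mixing matrix $U$ have equal moduli, requires $\sin^2\theta_{12}\approx0.341$. This is almost six standard deviations higher [2].

In a Supersymmetric (SUSY) Grand Unified Theory (GUT) of Flavour, however, the TM pattern belongs to the neutrino superpotential. Charged lepton (CL), RG and CN corrections separate it from the measured angles. These are conveniently described by the deviation parameters [3]

$$\sin\theta_{12}=\frac{1+s}{\sqrt3},\qquad \sin\theta_{23}=\frac{1+a}{\sqrt2},\qquad \sin\theta_{13}=\frac r{\sqrt2}.\tag{1}$$

Cooper, King and Luhn [4] built an $A_4\times SU(5)$ model with TM neutrino mixing and a charged lepton 1-2 angle $\theta_e\sim\theta_C/3$, where $\theta_C$ is the Cabibbo angle. Working to first order, without RG and CN effects, they gave

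$$|s|\le\frac{\theta_C}3,\qquad |a|\le\frac12\Big(r+\frac{\theta_C}3\Big)|\cos\delta| .\tag{2}$$

CL corrections alone are now understood exactly [5], and have been compared with recent data [6]. Less is known about the other two. Third family RG and CN effects were added to the tri-bimaximal sum rules at first order in [7], and general Kähler corrections were computed at first order in [8]. RG corrections to sum rules have been studied through expansions and numerical scans [9], most recently for TM mixing in the Standard Model [10]. The running of the mass matrix itself can be integrated, and for two flavours so can that of the mixing angle [11].

The difficulty with an expansion is that it involves the factor $(m_2+m_1)/(m_2-m_1)$, which exceeds 130 for inverted ordering. A scan, on the other hand, covers only the corrections that were put into it. We know of no sum rule for this class of models that controls all three effects beyond first order.

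This paper provides such sum rules. There are three new results:

1. The optimal bound on the rotation of a neutrino eigenvector by arbitrary wave function corrections, Eq. (13). It leads to the bounds (19)–(21), which replace Eq. (2).
2. A necessary and sufficient test of the model with CL and third family corrections of any size, Eqs. (25) and (26).
3. A one-sided sum rule for $\cos\delta$ in which the enhancement factor does not appear, Eq. (28).

Section 2 recalls the model and defines the corrections. Section 3 bounds their effect on the mass matrices. The sum rules are derived and compared with data in Section 4, and Section 5 concludes. Two calculations are placed in Appendices A and B.

## 2 The model

We write the lepton mass terms as $\ell^TYe^cH_d+\frac12\nu^Tm\,\nu$. The neutrino eigenvectors are orthonormal and obey $m\,u_i=m_iu_i^*$ with $m_i>0$. The charged lepton eigenvectors $e_\alpha$ diagonalise $Y^*Y^T$, with eigenvalues $y_\alpha^2$. Then $U_{\alpha i}=e_\alpha^\dagger u_i$, including the Majorana phases.

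At every scale the states are labelled so that $m_1<m_2<m_3$ for normal ordering (NO) and $m_3<m_1<m_2$ for inverted ordering (IO).

### 2.1 Leading order terms

In [4] the $\overline{\bf5}$ fields $F$ and the right-handed neutrinos are $A_4$ triplets. The Dirac mass matrix is proportional to the 2-3 permutation. Flavons in the ${\bf3},{\bf1},{\bf1'},{\bf1''}$ generate

$$M_R=\mu_1\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix}+\begin{pmatrix}\mu_2&\mu_4&\mu_3\\\mu_4&\mu_3&\mu_2\\\mu_3&\mu_2&\mu_4\end{pmatrix}.\tag{3}$$

The complex symmetric matrices with eigenvector $v_0=(1,1,1)^T/\sqrt3$ form a space of dimension four, which Eq. (3) spans. The seesaw therefore produces exactly the invertible matrices in this space. As in [4], $v_0$ is identified with the second neutrino.

The charged lepton mixing is a 1-2 rotation with angle $\theta_e$ and a free phase $\phi$. We keep $\theta_e<\pi/4$ general. The other two angles are at most of order $3\epsilon^5\approx2\times10^{-4}$, where $\epsilon\approx0.15$ is the flavon expansion parameter, and we drop them. In the flavour basis $v_0$ becomes

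$$v=\frac1{\sqrt3}\big(\cos\theta_e-e^{-i\phi}\sin\theta_e,\ \cos\theta_e+e^{i\phi}\sin\theta_e,\ 1\big)^T .\tag{4}$$

The phases of the three components can be changed by rephasing the charged leptons. Hence a neutrino mass matrix arises at leading order if and only if the second column $v$ of its mixing matrix satisfies

$$|v_\tau|^2=\tfrac13,\qquad \big|3|v_e|^2-1\big|\le\sin2\theta_e .\tag{5}$$

Equivalently, $(|v_e|,|v_\mu|)=\sqrt{2/3}\,(\sin\psi,\cos\psi)$ with $|\psi-\pi/4|\le\theta_e$.

### 2.2 Kähler terms and running

The symmetries of [4] allow the Kähler term $F^\dagger F\varphi_T^\dagger\varphi_T$, where $\varphi_T$ is the triplet flavon of the charged sector. This term is diagonal but not universal. They also allow $F^\dagger F\theta'^\dagger\theta''$, because the singlet flavons $\theta'$ and $\theta''$ have identical shaping charges. This term is off-diagonal. Both can be of order $\epsilon^2$, so we need to treat a general flavour structure.

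Since the superpotential is not renormalised, supersymmetric RG effects at any loop order act through wave function factors, as CN effects do. Following [8], we describe both by a flow,

$$\dot m=H^Tm+mH,\qquad \dot Y=H^TY+YH_E ,\tag{6}$$

with piecewise continuous Hermitian matrices $H(t)$ and $H_E(t)$. The flow runs from the low energy matrices at $t=0$ to those of Section 2.1 at $t=1$. Flavour universal factors are omitted.

During running, $H$ is proportional to the anomalous dimension of the lepton doublets. A Kähler metric $K$ contributes a segment with constant $H$ and $\int H\,dt=\frac12\ln K$. Above and between the seesaw thresholds, $m$ denotes the full seesaw combination, from which the right-handed neutrino wave functions cancel [12]. One-loop Standard Model running below these thresholds also has the form (6). We do not include SUSY breaking thresholds, or the higher order superpotential terms found to be negligible in [4].

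The total size of the corrections is measured by

$$L=\int_0^1\|H\|\,dt,\qquad \|H\|^2=2\,{\rm tr}\big(H-\tfrac13{\rm tr}H\big)^2,\tag{7}$$

and by $L_E$, defined in the same way from $H_E$.

An important special case is that of *third family corrections* [7]. Here $H_E$ is diagonal in the flavour basis and

$$H=\eta\,{\rm diag}(0,0,1),\qquad L=\frac{2|\eta|}{\sqrt3}.\tag{8}$$

Tau Yukawa running in the minimal supersymmetric Standard Model (MSSM) gives $\eta=\int y_\tau^2\,d\ln\mu/16\pi^2>0$.

## 3 Fermion mass matrices

We measure the angle between unit vectors by $d(u,v)=\arccos|u^\dagger v|$. This is the Fubini–Study distance. It obeys the triangle inequality, and the corresponding speed of a curve $u(t)$ is the norm of the part of $\dot u$ orthogonal to $u$.

### 3.1 Neutrino sector

Let $m_i$ be non-degenerate, and write $H_{ji}=u_j^\dagger Hu_i$. Eq. (6) gives

$$\frac{d}{dt}(m^\dagger m)=Hm^\dagger m+m^\dagger mH+2m^\dagger H^Tm .$$

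The $ji$ element of the right-hand side is $(m_i^2+m_j^2)H_{ji}+2m_im_jH_{ji}^*$. This leads to the standard evolution equations [13], exact at each $t$:

$$\frac{\dot m_i}{m_i}=2H_{ii},\qquad u_j^\dagger\dot u_i=f_{ij}\,{\rm Re}H_{ji}+\frac{i}{f_{ij}}\,{\rm Im}H_{ji},\qquad f_{ij}=\frac{m_i+m_j}{m_i-m_j}\quad(j\ne i).\tag{9}$$

Define the logarithmic gap of the $i$th level by

$$\rho_i(t)=\min_{j\ne i}\ \tfrac12\big|\ln(m_i/m_j)\big| .\tag{10}$$

Without an argument, $\rho_i$ will mean the low energy value. We have $1\le|f_{ij}|\le\coth\rho_i(t)$.

Let $\Phi(t)/2$ be the length of the path traced by $u_i$. Eq. (9) implies

$$\dot\Phi^2\le4\coth^2\!\rho_i(t)\sum_{k\ne i}|H_{ki}|^2 .$$

It also gives $|\dot\rho_i|=|H_{ii}-H_{jj}|$ almost everywhere, where $j$ is the nearest level. (If the other two levels coincide, we use the basis in which their splitting is diagonal.)

Neither expression depends on ${\rm tr}H$, so we may take $H$ traceless. Then

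$${\rm tr}H^2\ \ge\ H_{ii}^2+H_{jj}^2+2\sum_{k\ne i}|H_{ki}|^2\ \ge\ \tfrac12(H_{ii}-H_{jj})^2+2\sum_{k\ne i}|H_{ki}|^2 .$$

Combining these relations,

$$\dot\rho_i^{\,2}+\tanh^2\!\rho_i(t)\ \dot\Phi^2\le\|H\|^2 .\tag{11}$$

A correction can thus narrow the gap or rotate the eigenvector, but both count towards the same total $L$. The curve $(\rho_i,\Phi)$ has length at most $L$ in the metric $d\rho^2+\tanh^2\!\rho\,d\Phi^2$, which is the "cigar" familiar from two-dimensional gravity [14]. In particular, the gap cannot close if $L<\rho_i$.

The largest possible $\Phi$ is found in Appendix A. For $0<L<\rho$, let $w$ be the unique solution in $(0,\rho)$ of

$$w\cosh\rho=L\cosh w .\tag{12}$$

Then every flow with $L<\rho_i$ satisfies

$$\boxed{\ d\big(u_i(0),u_i(1)\big)\le\Theta(L,\rho_i),\qquad \Theta(L,\rho)=\frac12\sqrt{L^2-w^2}+\frac12\arctan\frac{w\tanh w}{\sqrt{L^2-w^2}}\ }\tag{13}$$

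with $\Theta(0,\rho)=0$. The bound is optimal: whenever $\Theta\le\pi/2$, every low energy mass matrix admits a flow of size $L$ that attains it. For $L>\rho_i$ the mixing within the nearest pair is unconstrained, since the two levels can be made to coincide and then split along any real combination of their eigenvectors.

Comparison with a path of constant $\rho$ gives a lower estimate of $\Theta$. An upper estimate follows because the gap shrinks by at most the length already travelled. These read

$$\frac L2\coth\rho\ \le\ \Theta(L,\rho)\ \le\ \frac12\ln\frac{\sinh\rho}{\sinh(\rho-L)} .\tag{14}$$

The left-hand side is the first order result, which therefore underestimates the largest rotation. For $\rho\ll1$, Eq. (13) reduces to $\sin2\Theta=L/\rho$. For $\rho\to\infty$ it gives $\Theta=L/2$.

Eigenvector bounds in terms of relative gaps are a standard subject in matrix analysis [15], and accumulating the rotation along a path has been used for additive perturbations [16]. To our knowledge Eq. (11) and the optimum (13) are new. Their derivation does not use $A_4$, so they apply to any Majorana mass matrix that evolves as in Eq. (6).

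### 3.2 Charged lepton sector

The flavour basis also moves. Choose phases so that the anti-Hermitian matrix $\Omega_{\beta\alpha}=e_\beta^\dagger\dot e_\alpha$ has zero diagonal. Differentiating $Y^*Y^T$ gives, in the instantaneous flavour basis,

$$\frac{\dot y_\alpha}{y_\alpha}=H_{\alpha\alpha}+(H_E)_{\alpha\alpha},\qquad \Omega_{\beta\alpha}=\frac{(y_\alpha^2+y_\beta^2)H_{\beta\alpha}+2y_\alpha y_\beta(H_E)_{\alpha\beta}}{y_\alpha^2-y_\beta^2}.$$

By the first equation, all the gaps $|\ln(y_\alpha/y_\beta)|$ are at least $\sigma=\ln(m_\tau/m_\mu)-L-L_E$, which we take to be positive. The second then gives

$$|\Omega_{\beta\alpha}|\le|H_{\beta\alpha}|\coth\sigma+\frac{|(H_E)_{\alpha\beta}|}{\sinh\sigma}.$$

The speed at which $\Omega$ moves a unit vector is at most half the spread of the eigenvalues of $i\Omega$. This in turn is at most $(\frac12{\rm tr}\,\Omega^\dagger\Omega)^{1/2}$. Integrating, the change of basis contributes an angle no larger than

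$$\chi=\frac12\Big(L'\coth\sigma+\frac{L_E'}{\sinh\sigma}\Big).\tag{15}$$

Here $L'\le L$ and $L_E'\le L_E$ are computed from the flavour off-diagonal entries alone. For small corrections $\chi\approx0.50L'+0.06L_E'$, and for flavour diagonal ones $\chi=0$.

Adding the two sectors, the $i$th column of $U$ moves by at most

$$\Delta_i=\Theta(L,\rho_i)+\chi .\tag{16}$$

The flow that attains Eq. (13) moves it by at least $\Theta-\chi$. Any slack in Eq. (16) is therefore confined to the term $\chi$, which is not enhanced by neutrino degeneracy. We assume $\Delta_i\le\pi/2$ below.

## 4 Corrections to lepton mixing

### 4.1 Charged lepton corrections alone

With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, we have $|U_{e2}|=s_{12}c_{13}$ and

$$|U_{\tau2}|^2=c_{12}^2s_{23}^2+s_{12}^2c_{23}^2s_{13}^2+2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta .\tag{17}$$

For $L=L_E=0$, Eq. (5) sets this equal to $1/3$, a sum rule of the known type derived in [5]. To first order Eq. (5) reads

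$$|s|\le\theta_e,\qquad a=\frac s2-\frac r2\cos\delta .\tag{18}$$

The second bound in Eq. (2) thus needs amending even before RG and CN effects are included. It forces $a=0$ at $\cos\delta=0$, whereas Eq. (18) gives $a=s/2$. For example, $s_{12}^2=0.3039$, $s_{13}^2=0.0224$, $s_{23}^2=0.4737$ and $\delta=3\pi/2$ satisfy Eq. (5) with $\theta_e=0.075$, but have $a=-0.027$.

The term is lost in [4] when the Dirac phase of the neutrino sector is replaced by $\delta$. The two differ by $O(\theta_e/r)$, which contributes at first order once multiplied by $r$.

### 4.2 General corrections

Suppose that $L<\rho_2$. By Eq. (16), the second column of $U$ lies within an angle $\Delta_2$ of a vector $v$ obeying Eq. (5). Maximising the overlap over the phases of $v$ gives

$$\frac1{\sqrt3}|U_{\tau2}|+\sqrt{\frac23}\,\big(|U_{e2}|\sin\psi+|U_{\mu2}|\cos\psi\big).$$

Maximising also over $|\psi-\pi/4|\le\theta_e$, we obtain

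$$\boxed{\ |U_{\tau2}|+\sqrt{2\big(1-|U_{\tau2}|^2\big)}\,\cos\omega\ \ge\ \sqrt3\cos\Delta_2\ }\tag{19}$$

where

$$\omega=\max\Big\{0,\ \Big|\arctan\frac{|U_{e2}|}{|U_{\mu2}|}-\frac\pi4\Big|-\theta_e\Big\}.$$

No expansion has been made, and the Majorana phases do not appear. At $\Delta_2=0$, Eq. (19) is equivalent to Eq. (5).

Since $\arccos|U_{\alpha2}|$ is the distance from the column to a flavour axis, the triangle inequality also gives the separate bounds

$$\alpha_--\Delta_2\le\arcsin|U_{e2}|\le\alpha_++\Delta_2,\qquad \Big|\arcsin|U_{\tau2}|-\arcsin\tfrac1{\sqrt3}\Big|\le\Delta_2 ,\tag{20}$$

where $\sin^2\alpha_\pm=(1\pm\sin2\theta_e)/3$.

A further bound needs only $L<\rho_3$, and so survives even if the solar levels cross. At $t=1$ the third column is orthogonal to $v$. At low energies it therefore obeys $|\sum_\alpha v_\alpha^*U_{\alpha3}|\le\sin\Delta_3$.

The quantity $\sqrt3\,|v_e^*U_{e3}+v_\mu^*U_{\mu3}|$ lies between the two values $\sqrt2\,(|U_{\mu3}|\cos\psi\mp|U_{e3}|\sin\psi)$. Both decrease with $\psi$ provided that $\theta_e+\arctan|U_{e3}/U_{\mu3}|\le\pi/4$, which holds comfortably in the model. Inserting the endpoints $\psi=\pi/4\pm\theta_e$ and comparing with $|U_{\tau3}|$ gives

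$$\big|c_{13}(c_{23}-s_{23}\cos\theta_e)+s_{13}\sin\theta_e\big|\le s_{13}\cos\theta_e+c_{13}s_{23}\sin\theta_e+\sqrt3\sin\Delta_3 .\tag{21}$$

For comparison with Eq. (2), we expand Eqs. (20) and (21) to first order in $r,s,a,\theta_e$ and $\Delta_i$:

$$|s|\le\theta_e+\sqrt2\,\Delta_2,\qquad \Big|a-\frac s2+\frac r2\cos\delta\Big|\le\sqrt2\,\Delta_2,\qquad |a|\le\frac{r+\theta_e}2+\sqrt{\frac32}\,\Delta_3 .\tag{22}$$

The last inequality is the form in which the atmospheric bound of [4] holds. It has no factor $|\cos\delta|$, and it is not enhanced by the small solar splitting.

### 4.3 Third family corrections

The preceding bounds are necessary conditions. In the case (8) we can also give sufficient ones. The flow integrates to [11]

$$m(1)=X\,m\,X,\qquad X={\rm diag}(1,1,\sqrt x),\qquad x=e^{2\eta}.$$

From the low energy parameters, form

$$m_{\alpha\beta}=\sum_im_iU_{\alpha i}^*U_{\beta i}^*,\qquad n_{\alpha\beta}=m_1m_2m_3\sum_i\frac{U_{\alpha i}U_{\beta i}}{m_i},$$

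and

$$A_0=|m_{ee}|^2+2|m_{e\mu}|^2+|m_{\mu\mu}|^2,\qquad A_1=|m_{e\tau}|^2+|m_{\mu\tau}|^2,\qquad A_2=|m_{\tau\tau}|^2 .\tag{23}$$

Let $B_0,B_1,B_2$ be the same expressions with $n$ in place of $m$, and define

$$\begin{aligned}
T&=A_0+2xA_1+x^2A_2, & \tilde T&=x^2B_0+2xB_1+B_2,\\
D&=A_0-xA_1-2x^2A_2, & N&=2B_2+xB_1-x^2B_0,\\
h&=|m_{ee}|^2+|m_{e\mu}|^2+x|m_{e\tau}|^2,\quad & \tilde h&=x^2\big(|n_{ee}|^2+|n_{e\mu}|^2\big)+x|n_{e\tau}|^2 .
\end{aligned}\tag{24}$$

We exclude the exceptional cases in which $D=0$ or the spectrum at $t=1$ is exactly degenerate, and set $Z=N/D$. Appendix B shows that the model reproduces the low energy masses, angles and phases if and only if two conditions hold. The first is the sum rule

$$\boxed{\ Z^3-TZ^2+\tilde TZ=(x\,m_1m_2m_3)^2\ }\tag{25}$$

with $Z$ the middle root of this cubic for NO, or the largest for IO. The second is

$$\left|\,3\,\frac{Z^2-(T-h)Z+\tilde h}{3Z^2-2TZ+\tilde T}-1\right|\le\sin2\theta_e .\tag{26}$$

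Eq. (25) is independent of the CL correction. After multiplication by $D^3$ it is a polynomial equation of degree at most eight in $x$. Generic low energy parameters thus fix $\eta$ up to a finite ambiguity, and Eq. (26) then gives the smallest admissible $\theta_e$.

For MSSM running, the sign of $\eta$ yields a bound that is free of Majorana phases. Let $P_i(t)=|U_{\tau i}(t)|^2$. Eq. (9) gives

$$\dot P_i=2\eta\sum_{j\ne i}\Big[f_{ij}\big({\rm Re}\,U_{\tau j}^*U_{\tau i}\big)^2+f_{ij}^{-1}\big({\rm Im}\,U_{\tau j}^*U_{\tau i}\big)^2\Big].\tag{27}$$

For $\eta>0$, $P_i$ cannot decrease for the heaviest state and cannot increase for the lightest. This remains true at a level crossing. Indeed $2\eta P_i$ is the slope of $\ln m_i$, and the slope of the largest of several smooth branches can only jump upwards, while that of the smallest can only jump downwards.

For IO the heaviest state is $\nu_2$, so $P_2(0)\le P_2(1)=1/3$.

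For NO we have $P_1(0)\ge P_1(1)$, and unitarity gives $P_2(0)\le\frac13+P_3(1)-P_3(0)$. Moreover $|\dot\rho_3|\le\eta$, so for $\eta<\rho_3$ Eq. (27) implies

$$|\dot P_3|\le2\eta P_3(1-P_3)\coth\rho_3(t)\le\frac\eta2\coth(\rho_3-\eta t).$$

Integrating, we arrive at

$$\boxed{\ |U_{\tau2}|^2\le\frac13\quad\text{(IO)},\qquad |U_{\tau2}|^2\le\frac13+\frac12\ln\frac{\sinh\rho_3}{\sinh(\rho_3-\eta)}\quad\text{(NO)}\ }\tag{28}$$

By Eq. (17), these are upper bounds on $\cos\delta$. They hold for all $\theta_e$ and all Majorana phases, however strongly the solar angle runs. The IO bound holds for every $\eta>0$.

### 4.4 Comparison with data

We evaluate the bounds at the central values of NuFit 7.0, in the variant "with ATM-IC23" [17]:

| | $s_{12}^2$ | $s_{13}^2$ | $s_{23}^2$ | $\Delta m^2_{21}/{\rm eV}^2$ | $\Delta m^2_{3\ell}/{\rm eV}^2$ |
|---|---|---|---|---|---|
| NO | 0.3039 | 0.02240 | 0.480 | $7.451\times10^{-5}$ | $2.514\times10^{-3}$ |
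| IO | 0.3034 | 0.02245 | 0.553 | $7.438\times10^{-5}$ | $-2.526\times10^{-3}$ |

The resulting numbers are not confidence intervals. In particular, those for $\cos\delta$ depend strongly on $\theta_{23}$.

In the model $y_\tau\sim\epsilon\approx0.15$. Running over $\Delta\ln\mu\approx30$ gives $\eta\approx0.0043$, so we take $L=0.005$ and $\chi=0$ as a benchmark. The first bound in Eq. (20) implies $\sin2\theta_e\ge1-3\sin^2(\arcsin|U_{e2}|+\Delta_2)$. Together with the other bounds this gives:

| Spectrum | $\rho_2$ | $\Delta_2$ | $\theta_e$, Eq. (20) | $\cos\delta$, Eq. (20) | $\cos\delta$, Eq. (28) |
|---|---|---|---|---|---|
| NO, $m_1\to0$ | 0.88 | 0.0035 | $\ge2.8^\circ$ | $[-0.11,\,-0.01]$ | $\le-0.02$ |
| NO, $m_1=0.01$ eV | 0.139 | 0.018 | $\ge1.7^\circ$ | $[-0.31,\,0.19]$ | $\le-0.01$ |
| NO, $m_1=0.02$ eV | 0.043 | 0.059 | no bound | $[-0.85,\,0.76]$ | $\le0.01$ |
| IO, $m_3\to0$ | 0.0075 | 0.37 | no bound | no bound | $\le-0.80$ |

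The value $\theta_e\approx\theta_C/3\approx4.3^\circ$ is large enough to account for the solar angle. With $\theta_e=0$ one would need $\Delta_2\ge0.039$, or $\Delta_2>0.020$ at the upper $3\sigma$ limit $s_{12}^2=0.3212$. For NO with $m_1\le0.01$ eV, no flavour diagonal correction of the benchmark size achieves this, so charged lepton mixing is required.

CN effects can matter even for a hierarchical spectrum. A general correction with $L=L'=0.02$ and $L_E'=0$ gives $\Delta_2\approx0.024$ at $m_1\to0$. The half-width of the bound on $\cos\delta$ then grows from $0.05$ to about $0.3$.

For IO, Eq. (28) remains restrictive although the running is large. At the central angles it requires $143^\circ\lesssim\delta\lesssim217^\circ$, whereas the fit prefers $\delta=(287^{+22}_{-26})^\circ$. It also requires $s_{23}^2\lesssim0.572$. If the present IO best fit is confirmed, no choice of $\theta_e$, $\tan\beta$, mass scale or Majorana phases will reconcile it with the model through tau Yukawa running.

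## 5 Conclusions

After JUNO, TM mixing is viable only with corrections, and a test of a TM model has to bound them. We have done this for the CL, RG and CN corrections of the $A_4\times SU(5)$ model of [4], without expanding in any of them.

The central result is the optimal rotation angle (13), which depends only on the total size of the wave function corrections and on one low energy mass ratio. It gives the bounds (19)–(21), and applies equally to other models that predict a column of the mixing matrix. For third family corrections, Eqs. (25) and (26) characterise the predictions of the model, and MSSM running obeys the one-sided rule (28).

For corrections of general flavour structure our conditions are necessary but not sufficient. The size of the Kähler terms also remains an input, to be supplied by an ultraviolet completion. Given a bound on that size, measurements of $\theta_{23}$ and $\delta$, together with limits on the neutrino mass scale, can exclude the model.

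## Appendix A: The optimal rotation angle

Consider a curve $(\rho(t),\Phi(t))$ that obeys Eq. (11), starts at $(\rho_0,0)$ and has $0<L<\rho_0$. Let $b$ be the minimum of $\rho(t)$, so that $0<b\le\rho_0$. Put

$$c=\tanh b,\qquad R(\rho)=\sqrt{1-c^2\coth^2\rho}\,.$$

**Upper bound.** The function $R$ is real along the curve. The Cauchy–Schwarz inequality gives

$$c\,\dot\Phi+R\,|\dot\rho|=(c\coth\rho)(\dot\Phi\tanh\rho)+R\,|\dot\rho|\le\|H\| .$$

Since $\rho(t)$ covers the interval $[b,\rho_0]$, integration yields

$$\Phi(1)\le G(b)\equiv\frac{L-I(b)}c,\qquad I(b)=\int_b^{\rho_0}R\,d\rho .\tag{29}$$

To maximise $G$, substitute $\cosh\rho=\cosh b\cosh w'$, so that $R=\sinh w'/\sinh\rho$ and $d\rho/R=\cosh b\,dw'$. With $\cosh w=\cosh\rho_0/\cosh b$ we find

$$\Lambda(b)\equiv\int_b^{\rho_0}\frac{d\rho}R=w\cosh b,\qquad \Gamma(b)\equiv\int_b^{\rho_0}\frac{c\coth^2\rho}R\,d\rho=w\sinh b+\arctan\frac{\tanh w}{\sinh b}.\tag{30}$$

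From the definitions, $I=\Lambda-c\Gamma$. Also $dI/dc=-\Gamma$, with no boundary term because $R(b)=0$. Therefore

$$\frac{dG}{dc}=\frac{\Lambda-L}{c^2}=\frac{w\cosh\rho_0-L\cosh w}{c^2\cosh w}.$$

The last numerator is strictly concave in $w$, negative at $w=0$ and positive at $w=\rho_0$. It has exactly one zero in between, which is the solution of Eq. (12).

As $b$ increases from $0$ to $\rho_0$, $w$ decreases from $\rho_0$ to $0$. Hence $G$ first rises and then falls, and its global maximum lies at $\Lambda=L$. There $G=\Gamma$ and $w\sinh b=\sqrt{L^2-w^2}$, so $G=2\Theta(L,\rho_0)$. The distance between the endpoints of $u_i$ is at most the path length $\Phi(1)/2$, which proves Eq. (13).

**Attainment.** Take the maximising $b$, and let $\rho$ decrease from $\rho_0$ to $b$ with

$$d\Phi=\frac{c\coth^2\rho}{R}\,|d\rho| .$$

The line element is $|d\rho|/R$. By Eq. (30), this curve has length $L$ and ends at $\Phi=2\Theta$. We traverse it at constant speed.

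Let $j$ be the level nearest to $i$. In the instantaneous eigenbasis choose

$$H_{ii}=-H_{jj}=\pm\tfrac12\dot\rho,\qquad H_{ij}=H_{ji}=\pm\tfrac12\dot\Phi\tanh\rho ,$$

where the sign is that of $m_i-m_j$, and let all other entries vanish. Then $\|H\|^2=\dot\rho^2+\dot\Phi^2\tanh^2\rho$, so the flow has size $L$. The two masses approach each other and do not cross the third. Eq. (9) is solved by

$$u_i(t)=u_i(0)\cos\frac{\Phi(t)}2+u_j(0)\sin\frac{\Phi(t)}2 ,$$

so the eigenvector turns through exactly $\Theta$.

## Appendix B: The exact third family sum rule

Let $M=XmX$ and $Q=M^\dagger M$. Denote the eigenvalues of $Q$ by $z_k$ and the mixing matrix at $t=1$ by $V$, and write $P_k=|V_{\tau k}|^2$.

Up to an overall phase, the adjugate of $M$ is $x\,X^{-1}nX^{-1}$. Using $\tilde Q\equiv{\rm adj}\,Q=({\rm adj}M)({\rm adj}M)^\dagger$, the quantities in Eq. (24) are

$$T={\rm tr}\,Q,\quad \tilde T={\rm tr}\,\tilde Q,\quad D=T-3Q_{\tau\tau},\quad N=3\tilde Q_{\tau\tau}-\tilde T,\quad h=Q_{ee},\quad \tilde h=\tilde Q_{ee}.$$

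In addition $\det Q=(x\,m_1m_2m_3)^2$. Eq. (25), with the stated choice of root, therefore says that $Z=z_2$.

In terms of the eigenvalues,

$$D=\sum_k(1-3P_k)\,z_k,\qquad N=-\sum_k(1-3P_k)\frac{z_1z_2z_3}{z_k}.$$

Since $\sum_k(1-3P_k)=0$, it follows that

$$z_2D-N=(1-3P_2)(z_2-z_1)(z_2-z_3).\tag{31}$$

For a non-degenerate spectrum and $D\ne0$, the condition $Z=z_2$ is thus equivalent to $P_2=1/3$, the first condition in Eq. (5). Within the model $D=(1-3P_1)(z_1-z_3)$, so $D$ vanishes only when all three $P_k$ equal $1/3$.

For the second condition we use the eigenvector–eigenvalue identity (see [18]), in the form

$$z_2^2-z_2(T-Q)+\tilde Q=(z_2-z_1)(z_2-z_3)\,v\,v^\dagger ,\tag{32}$$

where $v$ is the second column of $V$. It can be checked by acting on each eigenvector of $Q$.

The prefactor on the right equals $3z_2^2-2Tz_2+\tilde T$. The $ee$ element of Eq. (32) then shows that the fraction in Eq. (26) is $|v_e|^2$. Eqs. (25) and (26) are therefore equivalent to Eq. (5) for $M$. By Section 2.1, this is necessary and sufficient for $M$ to arise from the model.
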